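\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bulk Black Hole Dark Matter with Brane Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Primordial black holes (PBHs) that leave our brane for the dark
dimension have been argued to account for all of the dark matter if
$10^{11}\lesssim M/{\rm g}\lesssim 10^{21}$. This estimate neglects the
tension of the brane. We restore the tension, together with the warping it
induces, while holding Newton's constant and the Kaluza-Klein scale fixed. A
black hole off the brane then settles on an end-of-the-world wall, where its
Hawking radiation is redshifted. For a micron-size dark dimension, as the
tension runs from zero to about $(4\times10^{9}~{\rm GeV})^4$ the allowed
masses cover the range $10\lesssim M/{\rm g}\lesssim 10^{21}$. No charge, spin
or memory burden is needed. We also derive the rate of escape from the brane.
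At first order in the tension there is known to be no barrier. We find one at
second order, which gives the rate $0.14\,k\exp[-\frac53G_5^2(kM)^3]$, with $k$
the bulk curvature and $G_5$ the five-dimensional Newton constant. PBHs
evaporating on the brane therefore detach at a mass that is independent of
their initial mass, with a spread of about 2\%.
\end{abstract}

\maketitle

\section{Introduction}

The swampland program asks which effective field theories can be completed
into quantum gravity~\cite{Vafa}. One of its conjectures is that a small vacuum
energy $\Lambda$ comes with a light tower of states~\cite{LPV}. Applied to the
observed dark energy, and combined with experimental bounds, it points to a
single extra dimension whose Kaluza-Klein (KK) scale is
\begin{equation}
 m_{\rm KK}=1/R_\perp\sim\Lambda^{1/4}/\lambda\,,
 \label{DD}
\end{equation}
where $10^{-4}\lesssim\lambda\lesssim10^{-1}$ and $R_\perp$ is around a
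micron~\cite{MVV}. This is the dark dimension.

Primordial black holes (PBHs) smaller than $R_\perp$ are five-dimensional (5D).
They are colder than 4D black holes of the same mass $M$, which makes them
attractive dark matter candidates~\cite{AAL1,ABL,AL}. If they stay on the
Standard Model (SM) brane, $\gamma$-ray and microlensing data allow them to be
all of the dark matter for $10^{15}\lesssim M/{\rm g}\lesssim10^{21}$~\cite{AAL2}.
Building on~\cite{FS,FT}, Anchordoqui, Antoniadis, L\"ust and Pe\~nal\'o
Castillo argued that Hawking recoil removes the holes from the brane almost at
once~\cite{source}. They would then radiate only gravitons, and the range
becomes
\begin{equation}
 10^{11}\lesssim M/{\rm g}\lesssim10^{21}\,.
 \label{old}
\end{equation}

For ordinary Hawking evaporation the lower edge has since stayed within about
two decades of this value. A recent analysis finds that bulk holes expiring
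today were born with roughly $10^{9}$~g and can supply at most 5--10\% of the
dark matter~\cite{AV}. Much lighter candidates have been obtained by assuming
near-extremality~\cite{AAL3,LP} or the memory burden effect~\cite{LP}. PBHs
that stay on a Randall-Sundrum (RS) brane gain up to about three decades over
the 4D window~\cite{AT}, and so remain well above the lower edge of
(\ref{old}).

The range (\ref{old}) was derived for a brane of negligible tension. In this
paper we treat the tension $\sigma$ as a free parameter at fixed $m_{\rm KK}$,
and obtain two results. The first is that neutral, non-rotating, semiclassical
black holes can be all of the dark matter down to about ten grams. The second
is a closed formula for the rate of escape from the brane, which replaces the
recoil estimate of~\cite{source}.

The closest earlier study of escape is that of Flachi, Pujol\`as, Sasaki and
Tanaka~\cite{FPST}. Working to first order in $\sigma$, they found no barrier
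for a brane of codimension one. We show that a barrier appears at the next
order and that it can be enormous compared with the Hawking temperature. It is
different from the binding found in~\cite{FE}, which relies on an orbifold
identification across the brane. Several other ingredients are also known. A
warped dark dimension was proposed in~\cite{BBM}, and the geometry we use
appears in~\cite{AFLS}. Black holes at the infrared end of a warped space were
studied in~\cite{IRBH}, and their slow decay was emphasized in~\cite{AMW}. To
our knowledge they have not been used to lower the edge of (\ref{old}).

The paper is arranged in the following way. In Sec.~\ref{sec:2} we describe the
geometry and list our hypotheses. In Sec.~\ref{sec:3} we derive the equation of
motion of an evaporating hole across the brane and calculate its escape rate.
In Sec.~\ref{sec:4} we determine the dark matter window, and Sec.~\ref{sec:5}
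contains our conclusions. Two appendices give an independent check of the
barrier and a bound on the KK couplings.

\section{The dark dimension with brane tension}
\label{sec:2}

We take the dark dimension to be an interval $|y|\le L$ with the SM brane at its
center. For the brane to be flat, its tension must be balanced by a bulk
curvature $R_{MN}=-4k^2g_{MN}$, and the metric is~\cite{RS}
\begin{equation}
 ds^2=e^{-2k|y|}\,\eta_{\mu\nu}dx^\mu dx^\nu+dy^2\,,\qquad
 k=\frac{4\pi}{3}\,G_5\,\sigma\,.
 \label{metric}
\end{equation}
The walls at $y=\pm L$ are orbifold planes, each carrying tension $-\sigma/2$ on
the interval. There is no identification across $y=0$, so the SM brane can bend
and a black hole can leave it.

Let $\Omega=e^{-kL}$ be the warp factor at the walls. The KK spectrum is set by
the conformal length of the interval, so we define
\begin{equation}
 \pi R_\perp\equiv\int_{-L}^{L}e^{k|y|}\,dy=\frac{2(1-\Omega)}{k\,\Omega}\,.
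 \label{Rperp}
\end{equation}
For every $\Omega$ the mean spacing of the graviton levels is then
$m_{\rm KK}=1/R_\perp$. The lightest massive level lies at $m_{\rm KK}$ for
$\Omega=1$ and at $2.4\,m_{\rm KK}$ for $\Omega\to0$. The relation (\ref{DD})
concerns the tower, and we preserve it by keeping $R_\perp$ fixed.

The 4D Newton constant obeys $G_5/G_4=\int e^{-2k|y|}dy$. Together with
(\ref{metric}) and (\ref{Rperp}) this gives
\begin{equation}
 G_5=\frac{\pi}{2}\,G_4R_\perp\,\Omega(1+\Omega)\,,\qquad
 \sigma=\frac{3}{\pi^3G_4R_\perp^2}\,\frac{1-\Omega}{\Omega^2(1+\Omega)}\,.
 \label{G5}
\end{equation}
At fixed $G_4$ and $R_\perp$ we thus have a one-parameter family of backgrounds,
labeled by either $\sigma$ or $\Omega$. The flat bulk of~\cite{source} is the
endpoint $\Omega=1$.

Let $\lambda_n$ be the coupling of the $n$th KK graviton to SM matter, in units
of the coupling of the massless graviton. In Appendix~\ref{app:B} we show that
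\begin{equation}
 \lambda_n^2\le\Omega(1+\Omega)\,.
 \label{coupling}
\end{equation}
The flat interval saturates this bound. Tension therefore weakens the couplings
that are constrained by fifth-force searches, stellar cooling and thermal
production of the tower.

We work under three hypotheses.
\begin{enumerate}
\item[(i)] The distances to the walls are stabilized by a sector with small
backreaction, such as that of~\cite{GW}. For estimates we take the radion
masses to be $m_r\sim0.1\,m_{\rm KK}$.
\item[(ii)] The bending of the SM brane is governed by the Nambu-Goto action,
and the walls carry no light fields.
\item[(iii)] PBHs are formed, on the brane or in the bulk. As in~\cite{source},
we do not calculate their initial abundance.
\end{enumerate}

\section{Hawking Evaporation and Escape from the Brane}
\label{sec:3}

Near a small black hole the geometry is
\begin{equation}
 ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\,ds^2(S^3)\,,\qquad
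 f=1-\frac{r_h^2}{r^2}\,,\qquad r_h^2=\frac{8G_5M}{3\pi}\,,
 \label{tang}
\end{equation}
and the temperature is $T_H=1/(2\pi r_h)$. The mass loss is
$dM/dt=-\kappa T_H^2$. The greybody factors tabulated in~\cite{Fried} give
$\kappa_g=0.061$ for bulk gravitons alone. They give $\kappa_b\simeq10.6$ for a
hot hole on the brane, which also emits all SM fields and the bending mode.

Let $Z$ be the displacement of the hole from the asymptotic plane of the brane.
We expand in $\epsilon=kr_h\ll1$, and we shall often use the identity
\begin{equation}
 4\pi\sigma r_h^2=\frac{8}{\pi}\,kM\,.
 \label{ident}
\end{equation}
The potential $U(Z)$ is even, and its terms have the form
$M\epsilon^m(Z/r_h)^{2n}$. We will find that the term $(m,n)=(1,1)$ vanishes.
The terms $(1,2)$ and $(2,1)$ then compete at $Z\sim\epsilon^{1/2}r_h$, where
all others are smaller by a power of $\epsilon$.

The walls act through the mirror images of the hole. Their net force vanishes
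at $Z=0$, and their tidal acceleration is at most of order
$r_h^2Z/R_\perp^4$. In this section we assume $r_h\ll kR_\perp^2$, so that this
is negligible against $k^2Z$, and we send $L\to\infty$.

We begin at first order in $\sigma$, where the brane is a probe in
(\ref{tang}). The equatorial hypersurface has vanishing extrinsic curvature
$K_{ab}$. Its induced metric $\gamma_{ab}$ has Ricci tensor
${\cal R}^a{}_b=(r_h^2/r^4)\,{\rm diag}(1,1,-1,-1)$. Along the normal
geodesics, with proper distance $n$, one has in general
\begin{equation}
 \partial_nK^a{}_b={\cal R}^a{}_b-KK^a{}_b-R^a{}_b\,,\qquad
 \partial_n^2\ln\sqrt{|\gamma|}=-K_{ab}K^{ab}-R_{nn}\,.
 \label{riccati}
\end{equation}
In a Ricci-flat bulk the first equation gives
$K^a{}_b=n{\cal R}^a{}_b+O(n^3)$, and the second can then be integrated twice.
The action of a brane at $n=\Phi(x)$ is
\begin{equation}
 S=-\sigma\int d^4x\sqrt{-\gamma}\left[1+\frac12(\partial\Phi)^2
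 -\frac1{12}\,{\cal R}_{ab}{\cal R}^{ab}\,\Phi^4+\cdots\right],
 \label{NG}
\end{equation}
where the omitted quartic terms contain at least two factors of
$\partial\Phi$. There is no mass term. The regular static solution with
$\Phi\to-Z$ at infinity is therefore $\Phi=-Z+O(Z^3)$, and the gradient terms
contribute only at order $Z^6$. Hence
\begin{equation}
 U_1=-\frac{\sigma Z^4}{12}\int_{r_h}^\infty4\pi r^2\,\frac{4r_h^4}{r^8}\,dr
 =-\frac{4\pi\sigma}{15}\,\frac{Z^4}{r_h}
 =-\frac{8kM}{15\pi}\,\frac{Z^4}{r_h^3}\,.
 \label{U1}
\end{equation}
The sign agrees with the numerical result of~\cite{FPST}. The instability is
only quartic, however, so stability is decided at the next order.

At second order both the self-gravity of the brane and the bulk curvature
enter. The metric of a static black hole on an RS brane is not known in closed
form, but we need only three of its properties, which we take from the
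literature. There is a family of regular, reflection-symmetric solutions
labeled by the inverse temperature $\beta$, constructed numerically
in~\cite{KTN,FW}. It tends to (\ref{tang}) as $k\beta\to0$, with corrections of
order $\epsilon$, so that $M\propto\beta^2$. Finally, far from the hole the
induced metric is that of a 4D Schwarzschild solution with mass parameter
$kG_5M$~\cite{GT}.

The Euclidean action is $I=W[g_+]+W[g_-]$, where $g_\pm$ are the metrics on the
two sides of the brane. They must induce the same $\gamma_{ab}$. With $K_{ab}$
defined by the outward normal,
\begin{equation}
 W[g]=-\frac{1}{16\pi G_5}\int\sqrt g\,(R+12k^2)
 -\frac{1}{8\pi G_5}\int\sqrt\gamma\,(K-3k)\,.
\end{equation}
When the bulk equations hold, its variation at fixed $\beta$ is
\begin{equation}
 \delta W=\frac{1}{16\pi G_5}\int\sqrt\gamma\;\Pi^{ab}\,\delta\gamma_{ab}\,,
 \qquad \Pi^a{}_b=K^a{}_b-(K-3k)\,\delta^a_b\,.
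 \label{dW}
\end{equation}
The symmetric solution has $K^a{}_b=k\delta^a_b$, so $\Pi^{ab}=0$ on each side
separately. We write $Q$ for the Hessian of $W$ at this solution. On the brane,
the Gauss constraint and (\ref{riccati}) give
\begin{equation}
 {\cal R}=K^2-K_{ab}K^{ab}-12k^2=0\,,\qquad
 \partial_nK^a{}_b={\cal R}^a{}_b\,.
 \label{exact}
\end{equation}
Both relations are exact in $\epsilon$.

Now consider the following perturbation $h$ of one side. Take the solution with
period $\beta(1-kZ)$ and move its boundary outward by the constant distance
$Z$. The move multiplies the induced metric by $1+2kZ$, which restores the
period $\beta$. In the absence of the hole the two steps cancel, so $h$ decays
at large distance. By construction $h$ solves the linearized bulk equations,
and for $\epsilon\to0$ it is simply the displacement of the hole by $Z$. In
coordinates made dimensionless with $\beta$, its boundary data are
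\begin{equation}
 \delta\Pi^a{}_b=Z\,{\cal R}^a{}_b\,,\qquad
 \delta\gamma_{ab}\equiv\chi_{ab}=kZ\,(2-\beta\partial_\beta)\,\gamma_{ab}\,.
 \label{chi}
\end{equation}
For (\ref{tang}) one has $\gamma_{ab}\propto\beta^2$, so $\chi$ is only of
relative size $kZ\epsilon$. It follows from (\ref{dW}) that for any
perturbation $v$ with boundary value $v_{ab}$,
\begin{equation}
 Q(h,v)=\frac{Z}{16\pi G_5}\int\sqrt\gamma\;{\cal R}^{ab}\,v_{ab}\,.
 \label{Qhv}
\end{equation}

For $v=h$ this integral can be done without knowing $\chi$. Let $J[\gamma]$ be
the 4D Euclidean Einstein action with unit Newton constant, including the
subtracted boundary term at infinity~\cite{GH}. Since ${\cal R}=0$, only the
boundary term contributes, and the Schwarzschild asymptotics give
$J=\frac12\beta\,kG_5M$. We evaluate the change of $J$ under $\chi$ in two
ways. Because $\chi$ preserves $\beta$, the change is given by the Einstein
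tensor. Because $J$ has dimension (length)$^2$, it can also be read off from
(\ref{chi}). Equating the two,
\begin{equation}
 \frac{1}{16\pi}\int\sqrt\gamma\;{\cal R}^{ab}\chi_{ab}
 =kZ\,(2-\beta\partial_\beta)\,J
 =-\frac12\,\beta k^2G_5Z\left(\beta\frac{dM}{d\beta}-M\right).
\end{equation}
With $M\propto\beta^2$ we obtain $Q(h,h)=-\frac12\beta Mk^2Z^2$.

The metrics $g\pm h$ cannot be glued, since their induced metrics differ by
$2\chi$. We therefore choose a smooth, decaying extension $u$ of $\chi$ into
the bulk, of the same order as $\chi$, and set $g_\pm=g\pm(h-u)$.
Equation~(\ref{Qhv}) implies $Q(h,u)=Q(h,h)$, so the action changes by
\begin{equation}
 \Delta I=Q(h-u,h-u)=-Q(h,h)+Q(u,u)\,.
\end{equation}
In units of $\beta MZ^2/r_h^2$ the first term is of order $\epsilon^2$. The
second is of order $\epsilon^4$, up to a logarithm.

It remains to extremize over the other reflection-odd perturbations $v$. These
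have $v_{ab}=0$ on the brane, so $Q(h,v)=0$ and their only source is
$Q(u,v)=O(\epsilon^2)$. The metric (\ref{tang}) has no regular static odd
deformation other than diffeomorphisms~\cite{IK}. The softest modes are thus the
non-constant bending modes, whose stiffness is $O(\epsilon)$ by (\ref{NG}).
They change $\Delta I$ at most at order $\epsilon^4/\epsilon=\epsilon^3$. The
second-order potential is therefore $U_2=\Delta I/\beta=\frac12Mk^2Z^2$. In
Appendix~\ref{app:A} we recover the same expression, without using the action,
from an exact solution in one dimension less.

Adding (\ref{U1}) we arrive at
\begin{equation}
 U(Z)=\frac12\,Mk^2Z^2-\frac{8kM}{15\pi}\,\frac{Z^4}{r_h^3}\,.
 \label{U}
\end{equation}
The hole on the brane is metastable. The maxima lie at
$Z_b^2=(15\pi/32)\,\epsilon\,r_h^2$, well inside the range of the expansion.
Their height, and its ratio to the temperature, are
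\begin{equation}
 \Delta U=\frac{15\pi}{128}\,M\epsilon^3\,,\qquad
 B\equiv\frac{\Delta U}{T_H}=\frac53\,G_5^2\,(kM)^3\,.
 \label{B}
\end{equation}
Other brane interactions leave this result unchanged under mild
conditions.\footnote{A localized term
$\frac12M_{\rm ind}^2\int\sqrt{-\gamma}\,{\cal R}$ adds
$8\pi M_{\rm ind}^2Z^2/(5r_h)$ to $U$ and shifts $\sqrt B$ by
$6.9\,M_{\rm ind}^2/\sqrt\sigma$. Hypothesis (ii) thus amounts to
$|M_{\rm ind}^2|\ll\sqrt\sigma$. Loops of $N$ light brane fields give a
potential of order $NT_HZ^2/r_h^2$, which changes $B$ by $O(N\epsilon)$. An
ambient plasma is negligible if its density is well below $\epsilon\sigma$.}

We next include friction and Hawking recoil. The relevant frequencies are
$\omega\sim k\ll T_H$. By (\ref{NG}), $\Phi$ is a massless scalar on the induced
metric, and varying its boundary value gives the force on the hole,
$F=4\pi\sigma r^2f\,\partial_r\Phi$. For $\omega r_h\ll1$ both this flux and
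$\Phi\simeq-Z$ are independent of $r$ across the near zone, so we can evaluate
them close to the horizon. There
$\Phi=\Phi_{\rm in}(t+r_*)+\Phi_{\rm out}(t-r_*)$, with $r_*$ the tortoise
coordinate, and
\begin{equation}
 F=\eta\,(\dot\Phi_{\rm in}-\dot\Phi_{\rm out})
 =-\eta\,\dot Z-2\eta\,\dot\Phi_{\rm out}\,,\qquad \eta=4\pi\sigma r_h^2\,.
\end{equation}
The outgoing wave is thermal, with energy flux
$\eta\langle\dot\Phi_{\rm out}^2\rangle
=\int_0^\infty\frac{d\omega}{2\pi}\,\omega/(e^{\omega/T_H}-1)$. At low frequency
this means
$\langle\dot\Phi_{\rm out}(t)\dot\Phi_{\rm out}(t')\rangle
=(T_H/2\eta)\,\delta(t-t')$. Using (\ref{ident}), the equation of motion is
\begin{equation}
 M\ddot Z+\frac{8k}{\pi}\,M\dot Z+U'(Z)=\xi\,,\qquad
 \langle\xi(t)\xi(t')\rangle=2\eta T_H\,\delta(t-t')\,.
 \label{langevin}
\end{equation}
The energy flux through the horizon that underlies the friction was studied
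in~\cite{Stoj}, and the treatment of the noise follows that of holographic
Brownian motion~\cite{Brown}. The graviton recoil considered in~\cite{source}
adds a noise of strength $\sim T_H^3$. This is smaller than $\eta T_H$ by a
factor of order $1/(\sigma r_h^4)\sim\epsilon^2/B$, and we drop it.

Measuring $t$ in units of $1/k$ and $Z$ in units of $Z_b$, the only parameter
in (\ref{langevin}) is $B$. For $B$ of order one the hole leaves in a time of
order $1/k$. For $B\gg1$ we use Kramers' formula~\cite{Kramers}. It states that
the rate of passage over one barrier is
$(\omega_0/2\pi\omega_b)\,(\sqrt{\omega_b^2+\zeta^2/4}-\zeta/2)\,e^{-B}$,
provided $\zeta B\gg\omega_b$. Here $\omega_0$ and $\omega_b$ are the
frequencies at the minimum and the maximum, and $\zeta$ is the damping rate. We
have $\omega_0=k$, $\omega_b=\sqrt2\,k$, $\zeta=8k/\pi$ and two barriers, so
\begin{equation}
 \Gamma_{\rm esc}=\frac{\sqrt{16+2\pi^2}-4}{\sqrt2\,\pi^2}\;k\,e^{-B}
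 \simeq0.14\,k\,\exp\left[-\frac53\,G_5^2\,(kM)^3\right].
 \label{rate}
\end{equation}
Beyond the barrier we rely on the numerical results of~\cite{FPST,FT}: the
first-order potential keeps decreasing, and the brane pinches off the hole.

Escape is thus far from automatic. For $R_\perp=1~\mu$m, even the mild warping
$\Omega=1/2$, which corresponds to $\sigma\simeq(30~{\rm TeV})^4$, gives
$B\simeq10^{18}\,(M/10^{11}~{\rm g})^3$. Holes born on such a brane with
$10^{11}\lesssim M/{\rm g}\lesssim10^{15}$ stay on it, and remain subject to the
$\gamma$-ray limits.

Lighter holes evaporate on the brane until the barrier is low enough. During
this process $\dot B=-9\kappa_bB/(32\pi G_5M^2)$. The probability $P$ of still
being attached obeys
\begin{equation}
 -\ln P=\int_B^\infty\frac{\Gamma_{\rm esc}}{|\dot B|}\,dB
 =\frac{1.58}{\kappa_b}\,\frac{kG_5M^2}{B}\,e^{-B}\,[1+O(1/B)]\,.
\end{equation}
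The hole therefore detaches close to the mass
\begin{equation}
 M_c=\frac1k\left(\frac{3B_c}{5G_5^2}\right)^{1/3},\qquad
 B_c\,e^{B_c}=\frac{1.58}{\kappa_b}\,kG_5M_c^2\,,
 \label{Mc}
\end{equation}
whatever its initial mass above $M_c$. Near $B_c$ we have
$P=\exp(-e^{B_c-B})$, a Gumbel distribution of standard deviation
$\pi/\sqrt6$. The relative spread in mass is $\pi/(3\sqrt6\,B_c)$. For
$\Omega\ll1$ and $k$ near a GeV, (\ref{Mc}) gives $B_c\simeq26$ and
\begin{equation}
 M_c\simeq125\,\left(\frac{\rm GeV}{k}\right)^{1/3}{\rm g}\,,\qquad
 \frac{\Delta M}{M_c}\simeq1.6\%\,.
 \label{Mcnum}
\end{equation}

\section{Black Hole Dark Matter at the End of the World}
\label{sec:4}

The energy of a body at rest in (\ref{metric}) is proportional to $e^{-k|y|}$.
A hole off the brane is therefore driven to one of the walls, where it merges
with its mirror image. In this section $M$ denotes its final energy as measured
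from the brane, which is the mass that enters 4D gravity.

In the covering space the object is a single black hole of local mass
$2M/\Omega$. If its radius $r_w$ is small compared with $1/k$ and $L$, it is
described by (\ref{tang}) with
\begin{equation}
 r_w^2=\frac{16\,G_5M}{3\pi\,\Omega}\,.
\end{equation}
The physical half of its horizon has $\sqrt2$ times the area of a free hole of
the same energy, so the area theorem keeps it on the wall. The temperature seen
from the brane is $T_w=\Omega/(2\pi r_w)$. Using (\ref{G5}),
\begin{equation}
 T_w^2=\frac{3\,w^2}{32\pi^2\,G_4R_\perp M}\,,\qquad
 w\equiv\frac{\Omega}{\sqrt{1+\Omega}}\,.
 \label{Tw}
\end{equation}
At fixed $M$ and $m_{\rm KK}$, tension cools the hole in proportion to $w$.

Hawking's calculation applies mode by mode, and the modes of the orbifold are
the even modes of the covering space. The power is thus at most that of the
full black hole. Energy and rate are each redshifted by $\Omega$, so
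\begin{equation}
 -\frac{dM}{dt}=\kappa_w\,T_w^2\,,\qquad \kappa_w\le\kappa_g=0.061\,.
\end{equation}
To be conservative we set $\kappa_w=\kappa_g$. Integration gives the lifetime
\begin{equation}
 \tau=\frac{16\pi^2\,G_4R_\perp M^2}{3\,\kappa_w\,w^2}
 \simeq13.8\,\left(\frac{R_\perp}{\mu{\rm m}}\right)
 \left(\frac{M}{8.5\times10^{9}\,w~{\rm g}}\right)^2{\rm Gyr}\,.
 \label{tau}
\end{equation}

Survival until $t_0=13.8$~Gyr is not sufficient, because no more than a few
percent of the dark matter may have turned into radiation~\cite{AV}. We impose
a much stronger requirement: the evaporated fraction $t_0/(2\tau)$ must not
exceed $\delta=10^{-3}$.

We must also stay where (\ref{Tw}) holds. From (\ref{Rperp}) it follows that
$kr_w=(1-\Omega)\,m_{\rm KK}/(\pi^2T_w)$, and we require $T_w\ge m_{\rm KK}$.
Then $kr_w\le1/\pi^2$, and a typical graviton, of energy $\sim2\pi T_w$, lies
several levels up the tower. The two requirements read
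$M_-\le M\le M_+$, with
\begin{equation}
 M_-=1.9\times10^{11}\,w\left(\frac{\mu{\rm m}}{R_\perp}\right)^{1/2}{\rm g}\,,
 \qquad
 M_+=1.3\times10^{22}\,w^2\left(\frac{R_\perp}{\mu{\rm m}}\right){\rm g}\,.
 \label{edges}
\end{equation}
Table~\ref{tab:1} gives some values. Note that $M_+$ is only the limit of our
calculation. Heavier holes spread along the wall and have been argued to be
long-lived as well~\cite{AMW}, but we make no use of them.

\begin{table}
\caption{The edges (\ref{edges}), the temperature at the lower edge and the
detachment mass (\ref{Mc}), for $R_\perp=1~\mu$m.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Omega$ & $\sigma^{1/4}$ (GeV) & $M_-$ (g) & $M_+$ (g) & $T_w(M_-)$ & $M_c$ (g)\\
\hline
$1$ & $0$ & $1.3\times10^{11}$ & $6.4\times10^{21}$ & 43 keV & --\\
$10^{-3}$ & $8.7\times10^{5}$ & $1.9\times10^{8}$ & $1.3\times10^{16}$ & 1.6 keV & $2.8\times10^{4}$\\
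$10^{-6}$ & $2.7\times10^{7}$ & $1.9\times10^{5}$ & $1.3\times10^{10}$ & 51 eV & $2.7\times10^{3}$\\
$10^{-9}$ & $8.7\times10^{8}$ & $190$ & $1.3\times10^{4}$ & 1.6 eV & $250$\\
$5\times10^{-11}$ & $3.9\times10^{9}$ & $9.5$ & $32$ & 0.36 eV & $91$\\
\end{tabular}
\end{ruledtabular}
\end{table}

At zero tension $M_-$ agrees with the lower edge of (\ref{old}). It decreases
as the tension grows, and the interval (\ref{edges}) stays open until
\begin{equation}
 M_-=M_+=\frac{\kappa_w}{\delta}\,m_{\rm KK}^2\,t_0
 \simeq2.8\left(\frac{\mu{\rm m}}{R_\perp}\right)^2{\rm g}\,.
 \label{floor}
\end{equation}
Curvature and the discreteness of the tower can change this endpoint by a
factor of order one, as can the emission of a stabilizing field. We therefore
round it up to 10~g. The microlensing limit used in~\cite{AAL2,source} depends
only on the 4D mass and is unchanged. For $R_\perp=1~\mu$m we conclude that
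every mass in the range
\begin{equation}
 10\lesssim M/{\rm g}\lesssim10^{21}
 \label{new}
\end{equation}
satisfies both requirements for an interval of tensions. Three further effects
could spoil the part of (\ref{new}) below $10^{11}$~g, and we examine them in
turn.

First, the emitted gravitons are massive in 4D and can decay to photons on the
brane, with width $\lambda_n^2G_4m_n^3/10$~\cite{HLZ}. The mass $m_n$ cannot
exceed the energy $\omega$ at emission. By (\ref{coupling}), the photon power
per unit dark matter mass therefore obeys
\begin{equation}
 \Gamma_\gamma\le\frac{\delta}{10}\,\Omega(1+\Omega)\,G_4\,
 \langle\omega^3\rangle\,,
 \label{photons}
\end{equation}
where the average is weighted by energy. The Hawking spectrum peaks near
$2\pi T_w$, and we take $\langle\omega^3\rangle\sim(10\,T_w)^3$. At given $M$
the bound is largest on the edge $M=M_-$, where $w\propto M$ and
$T_w\propto M^{1/2}$. There it equals $6\times10^{-29}~{\rm s}^{-1}$ at
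$M=10^{11}$~g, and it falls at least as fast as $M^{5/2}$ toward lower masses.
For a mean halo column density of $5\times10^{22}~{\rm GeV/cm^2}$~\cite{AV}, the
intensity at $10^{11}$~g is below $0.3~{\rm keV\,cm^{-2}\,s^{-1}\,sr^{-1}}$.
This is at most a few percent of the background measured at the relevant
energies of about 100--200~keV~\cite{Gruber}. At $10^{9}$~g the bound is five
orders of magnitude lower still. We have not needed any decays within the
tower.

Second, holes on the same wall attract each other through radion and KK
exchange, which is much stronger than 4D gravity. The range of this force is
$1/m_r\sim10~\mu$m. The scattering cross section is at most $\pi/m_r^2$ times a
squared logarithm, or about $10^{-3}~{\rm cm}^2$. Even at 10~g this is far below
the limit of roughly $1~{\rm cm^2/g}$ on dark matter
self-interactions~\cite{TY}.

Third, a gas of holes of density $\rho$ pushes on the wall. For $\Omega\ll1$ the
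canonical radion is of order $\Omega/\sqrt{8\pi G_4}$, and the energy of each
hole is proportional to $\Omega$. The relative shift of the radion is then of
order $8\pi G_4\rho/(m_r\Omega)^2$. For the last row of Table~\ref{tab:1} it is
small when $\rho\ll6\times10^{-6}~{\rm GeV}^4$. The dark matter density is about
$10^{-8}~{\rm GeV}^4$ at a temperature of 1~GeV, which is where the 4D history
of the dark dimension is usually taken to begin~\cite{GMOV}. The background is
therefore undisturbed throughout that history.

The window (\ref{new}) does not depend on how the holes reached the wall, but
Sec.~\ref{sec:3} provides one route. A hole that detaches with mass $M_c$ falls
along a geodesic and arrives with Lorentz factor $1/\Omega$. In the covering
space it collides head-on with its image. In the ultrarelativistic limit, and
assuming cosmic censorship, the trapped surface of~\cite{EG} shows that the
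final 5D black hole keeps at least a fraction $\frac12(3\pi/4)^{1/3}=0.665$ of
the energy. Hence $0.665\,M_c\le M\le M_c$. By (\ref{Mcnum}), for
$R_\perp=1~\mu$m this whole interval lies inside (\ref{edges}) when
\begin{equation}
 0.15\lesssim k/{\rm GeV}\lesssim1.3\,,\qquad\text{that is,}\qquad
 1\times10^{9}\lesssim\sigma^{1/4}/{\rm GeV}\lesssim3\times10^{9}\,.
\end{equation}
For such tensions, every PBH that evaporates down to $M_c$ on the brane leaves
a long-lived relic of order 100~g. This route also fills the bulk with
gravitons, which carry a fraction $\kappa_g/\kappa_b$ of the mass shed on the
brane and up to a third of $M_c$. It therefore leads to a mixture of black holes
and the dark graviton gas of~\cite{GMOV}. A pure black hole population would
have to form near the walls.

\section{Conclusions}
\label{sec:5}

We have included the tension of the SM brane in the study of PBHs in the dark
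dimension, at fixed $G_4$ and $m_{\rm KK}$. A small hole on the brane obeys the
Langevin equation (\ref{langevin}) with the potential (\ref{U}), and it escapes
at the rate (\ref{rate}). Holes off the brane settle on a wall, where their
lifetime (\ref{tau}) grows as $\Omega^{-2}$. As the tension is varied, the
masses for which they can be all of the dark matter cover
$10\lesssim M/{\rm g}\lesssim10^{21}$, ten orders of magnitude beyond
(\ref{old}). These results rest on the hypotheses of Sec.~\ref{sec:2}. In
particular, we have not provided a formation mechanism that gives the observed
abundance, nor a string construction of the background.

The gain is parametric. Let $M_p$ be the Planck mass, and use (\ref{DD})
together with $t_0\sim M_p/\Lambda^{1/2}$. The lower edge in a flat bulk then
scales as $M_p\,(M_p^4/\Lambda)^{1/8}$, which diverges as $\Lambda\to0$. The
endpoint (\ref{floor}) is instead of order $\kappa_wM_p/(\delta\,\lambda^2)$,
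and it does not depend on $\Lambda$.

\appendix

\section{The restoring force from an exact solution}
\label{app:A}

In a 4D bulk with Newton constant $G$, the black hole on an RS brane is known
exactly~\cite{EHM}. Each side is the region $0\le x\le x_1$ of
\begin{equation}
 ds^2=\frac{1}{(1+kxr)^2}\left[-H\,dt^2+\frac{dr^2}{H}
 +r^2\left(\frac{dx^2}{{\cal G}}+{\cal G}\,d\phi^2\right)\right],
\end{equation}
where $H=1-\mu/(kr)$, ${\cal G}=1-x^2-\mu x^3$ and ${\cal G}(x_1)=0$. The brane
is at $x=0$. For a small hole $\mu=2GMk\ll1$, and the axis $x=x_1$ is regular if
$\phi$ has period $4\pi/|{\cal G}'(x_1)|\simeq2\pi(1-\mu)$.

Keep this period, give the two sides the parameters $\mu_\pm=\mu(1\mp kZ)$, and
move their boundaries outward by $\pm Z$. To first order in $Z$ the induced
metrics agree after rescaling $t$ and $r$, since both have horizon radius
$\mu/k$. The junction condition holds as well, because the changes
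$\delta K^a{}_b=\pm Z{\cal R}^a{}_b$ cancel. We have thus constructed a static
hole displaced by $Z$ toward the $+$ side.

The two axes now have conical deficits $\pm2\pi\mu kZ$. These describe a string
pulling from the $+$ side and a strut pushing from the $-$ side, each with force
$\mu kZ/(4G)=\frac12Mk^2Z$. The total force needed to hold the hole is $Mk^2Z$,
in the direction of the displacement. The argument of Sec.~\ref{sec:3} gives the
same answer for this case. There $J=\beta\mu/4\propto\beta^2$ has the dimension
of a length, so
$Q(h,h)=(kZ^2/G)(1-\beta\partial_\beta)J=-\frac12\beta Mk^2Z^2$.

\section{Bound on the Kaluza-Klein couplings}
\label{app:B}

Let $z=e^{k|y|}/k$, which runs from $z_0=1/k$ to $z_1=z_0/\Omega$. Odd graviton
modes vanish on the brane. An even mode of mass $m$ is $\psi=z^2C_2(mz)$, where
$C_\nu$ is a fixed combination of the Bessel functions $J_\nu$ and $Y_\nu$. The
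boundary conditions are $C_1(mz_0)=C_1(mz_1)=0$, and the norm is
\begin{equation}
 \int_{z_0}^{z_1}\frac{dz}{z^3}\,\psi^2
 =\frac12\Big[z^2C_2^2(mz)\Big]_{z_0}^{z_1}\,.
\end{equation}
The massless mode is constant. Comparing the two normalized modes at $z_0$
gives
\begin{equation}
 \lambda_n^2=\frac{1-\Omega^2}{X-1}\,,\qquad
 X=\frac{z_1^2\,C_2^2(mz_1)}{z_0^2\,C_2^2(mz_0)}\,.
\end{equation}
The function $v=\sqrt z\,C_1(mz)$ obeys $v''+qv=0$ with $q=m^2-3/(4z^2)$. Hence
$(v'^2+qv^2)'=q'v^2\ge0$. At both ends $v=0$ and $v'^2=m^2zC_2^2(mz)$. It follows
that $X\ge z_1/z_0=1/\Omega$, which is (\ref{coupling}).

\end{document}
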